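\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{problem}{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title[Twisted Jacquet modules and invariant subspaces]{Twisted Jacquet modules of cuspidal representations of $\GL(n,q)$ via invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

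\begin{abstract}
Let $\pi$ be a cuspidal representation of $\GL(n,q)$, and let $N$ be the unipotent radical of a maximal parabolic subgroup. Balasubramanian, Kaipa and Khurana determined the twisted Jacquet module $\pi_{N,\psi}$ for every character $\psi$ of $N$. It is the tensor product of two recursively defined representations and a representation induced from an elliptic torus. We give a short proof of their theorem in full generality. The proof rests on a closed formula for the characters of the recursively defined representations: up to sign, the value at $g$ is the sum of the M\"obius function over the $g$-stable subspaces that meet a fixed subspace trivially. No $q$-series identity is needed. Iterating the argument determines $\pi_{N,\psi}$ for every parabolic subgroup and every character of its unipotent radical.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

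A cuspidal representation of a finite general linear group has no non-zero vector fixed by the unipotent radical $N$ of a proper parabolic subgroup. The other characters of $N$ can occur in it, and their isotypic spaces are the twisted Jacquet modules, or degenerate Whittaker spaces. Green's character formula determines these modules in principle, but substituting it directly leads to difficult sums over matrices. In this paper we rewrite Green's formula as a sum over invariant subspaces. In that form, the sum over $N$ reduces to counting the solutions of one linear equation.

\subsection{Main Problem}
Let $F$ be a field with $q$ elements, let $F_j$ be its extension of degree $j$, and put $G_n=\GL(n,F)$. Let $P=MN$ be a parabolic subgroup of $G_n$, let $\psi$ be a character of $N$, and let $M_\psi$ be the stabilizer of $\psi$ in $M$. The \emph{twisted Jacquet module} $\pi_{N,\psi}$ of a representation $\pi$ is the subspace on which $N$ acts through $\psi$. It is a representation of $M_\psi$. When $P=P_{k,n}$ is the maximal parabolic subgroup of type $(k,n-k)$, the characters of $N$ are indexed by matrices, and the \emph{rank} of $\psi$ is the rank of its matrix.

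\begin{problem}
For $\pi$ cuspidal, $P=P_{k,n}$ and $\psi$ of rank $r$, identify the representation $\pi_{N,\psi}$ of $M_\psi$.
\end{problem}

\subsection{Some Known Results}
D.~Prasad \cite{Pra} settled the case $n=2k$, $r=k$. He showed that if $\pi$ is attached to the regular character $\theta$ of $F_{2k}^\times$, then $\pi_{N,\psi}\simeq\Ind_{F_k^\times}^{G_k}\theta|_{F_k^\times}$. Gorodetsky and Hazan \cite{GH} extended this to non-degenerate characters for parabolic subgroups with blocks of equal size, by means of a $q$-hypergeometric identity. Some cases of rank one and two were treated in \cite{BK4,BDK,BK6}. The related question of when $\pi_{N,\psi}$ vanishes, for generic $\pi$ and general unipotent subgroups, is studied by Liu and Prasad \cite{LP}.

The Problem was solved for all $(r,k,n)$ by Balasubramanian, Kaipa and Khurana \cite{BKK}. They define a representation $\Pi_{k,n}$ of $P_{k,n}$ by a recursion, which is recalled in Definition~\ref{def:Pi}. They show that its character is a factor of every cuspidal character on $P_{k,n}$, and they apply this factorization twice. Most of the work lies in evaluating the character of $\Pi_{k,n}$ on certain elements \cite[Theorem 4.10 and \S4.3]{BKK}. That evaluation uses a count of cosets according to the rank of a connecting homomorphism, a formula for character sums over matrices of given rank, and the summation of a triple $q$-series.

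\subsection{Strategy of Proof}
The theorem to be proved is \cite[Theorem 5.1]{BKK}. For the standard character $\psi_r$ of rank $r$, the stabilizer $M_r$ consists of the matrices $\diag(g_1,g_2)\in G_k\times G_{n-k}$ with
\begin{equation}\label{eq:Mr}
g_1=\begin{pmatrix}h&0\\ *&*\end{pmatrix},\qquad
g_2=\begin{pmatrix}h&*\\0&*\end{pmatrix},\qquad h\in G_r .
\end{equation}
Put $\Pi^*_{r,k}(g_1)=\Pi_{r,k}(g_1^{-\top})$, where $g^{-\top}$ is the inverse transpose of $g$.

\begin{maintheorem}
Let $\pi=\pi_\theta$ be the cuspidal representation of $G_n$ attached to a regular character $\theta$ of $F_n^\times$. Let $P=P_{k,n}$ and $\psi=\psi_r$, where $1\le r\le\min\{k,n-k\}$. Put $d=\gcd(r,k,n)$, and let $\theta_r$ be any character of $F_r^\times$ that agrees with $\theta$ on $F_d^\times$. Then
\[
\pi_{N,\psi}\simeq\Pi^*_{r,k}\otimes\Pi_{r,n-k}\otimes\Ind_{F_r^\times}^{G_r}\theta_r ,
\]
where $M_r$ acts on the three factors through $g_1$, $g_2$ and $h$ respectively. Consequently
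\[
\dim\pi_{N,\psi}=q^{\binom r2}\prod_{i=1}^{r-1}(q^i-1)\prod_{i=r}^{k-1}(q^i-1)\prod_{i=r}^{n-k-1}(q^i-1).
\]
\end{maintheorem}

Every character of rank $r$ is $M$-conjugate to $\psi_r$, so this covers all non-trivial characters of $N$. For $r=0$ the module is zero by cuspidality, and the dimension formula also gives zero.

We keep the outline of \cite{BKK}, in which a factorization of Green's formula is used twice. What we replace is the evaluation of the character of $\Pi_{k,n}$. For $g\in P_{k,n}$, consider
\[
D_{k,n}(g)=\sum_{gU=U,\;U\cap F^k=0}\mu(U),
\]
where $U$ runs over subspaces of $F^n$, and $(-1)^{\dim U}\mu(U)$ is the value of the Steinberg character of $\GL(U)$ at $g|_U$. This sum has two properties.
\begin{enumerate}
\item It is the factor by which Green's formula changes when we pass from $F^k$ to $F^n$ (Proposition~\ref{prop:factor}). The sum is multiplicative along a chain of stable subspaces, so this need only be checked when the quotient is simple.
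\item Its Fourier expansion along $N$ can be written down at once (Proposition~\ref{prop:fourier}). Each $U$ is the graph of a linear map, and the stability of a graph is a linear equation.
\end{enumerate}
The expansion in (2) is exactly the recursion defining $\Pi_{k,n}$. Hence $(-1)^{n-k}D_{k,n}$ is the character of $\Pi_{k,n}$ on all of $P_{k,n}$, and the Main Theorem follows by reading off one Fourier coefficient. Beyond elementary algebra and character theory, we use only the values of the cuspidal and Steinberg characters. No result of \cite{BKK}, \cite{Pra} or \cite{GH} is assumed.

The combinatorial ingredients are classical. The number $\mu(U)$ is the M\"obius invariant of the lattice of stable subspaces of $U$, in the sense of Hall \cite{Hal}. Lemma~\ref{lem:complement} is a case of Crapo's complementation formula \cite{Cra}, and the multiplicativity in (1) is analogous to Stanley's factorization at a modular element \cite{Sta}. Posets of subspaces transversal to a fixed subspace go back to Lusztig's work on the discrete series \cite{Lus}. Alternating sums of Steinberg modules of a similar shape arise from Whitney homology; see \cite{Xu} for a recent instance. We prove directly the few facts of this kind that we need.

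\subsection{Organization}
Notation and the character formulas are collected in \S\ref{sec:prelim}. Property (1) is proved in \S\ref{sec:comb}. In \S\ref{sec:Pi} we prove property (2) and obtain the character of $\Pi_{k,n}$. The Main Theorem is proved in \S\ref{sec:main}. In \S\ref{sec:general}, which is not needed for that proof, we treat arbitrary parabolic subgroups.

\section{Preliminaries}\label{sec:prelim}

The following notation is used throughout.
\begin{description}
\item[$\chi_\rho$] the character of a complex representation $\rho$.
\item[$\psi_0$] a non-trivial additive character of $F$, chosen once and for all.
\item[$P_{k,n}$] the stabilizer in $G_n$ of the span $F^k$ of the first $k$ basis vectors of $F^n$, for $1\le k\le n$.
\item[$\St_n$] the Steinberg representation of $G_n$.
\item[$S_p$] the field $F[T]/(p)$, for a monic irreducible $p\in F[T]$. Its order is $q_p=q^{\deg p}$.
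\end{description}
The fields $F_j$ lie in one algebraic closure of $F$. We embed $F_n^\times$ in $G_n$ by choosing a basis of $F_n$ over $F$.

\subsection{Cuspidal and Steinberg characters}
By a \emph{module} we mean a finite-dimensional $F$-vector space $V$ with an invertible operator $g$, viewed as an $F[T]$-module. Its submodules are the $g$-stable subspaces, and every simple module is isomorphic to some $S_p$. We call $V$ \emph{$p$-primary} if $V\neq0$ and the characteristic polynomial of $g$ is a power of $p$. In that case $V[p]=\ker p(g)$ is a vector space over $S_p$, and we denote its dimension by $t(V)$. The simple submodules of $V$ are then the $S_p$-lines in $V[p]$. Define
\begin{align*}
e(V)&=\begin{cases}\prod_{j=1}^{t(V)-1}(1-q_p^{\,j})&\text{if $V$ is $p$-primary for some $p$},\\0&\text{otherwise},\end{cases}\\[2pt]
\mu(V)&=\begin{cases}\prod_p(-1)^{a_p}q_p^{\binom{a_p}{2}}&\text{if }V\simeq\bigoplus_pS_p^{a_p},\\0&\text{if $V$ is not semisimple}.\end{cases}
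\end{align*}
Thus $e(V)\ne0$ exactly when $V$ is primary. Also $\mu(0)=1$, and $\mu(V)=-1$ if $V$ is simple.

For $g\in G_n$ we write $e(g)$ and $\mu(g)$ for the values on the module $(F^n,g)$. We have
\begin{equation}\label{eq:dual}
e(g^{-\top})=e(g).
\end{equation}
Indeed, $g^\top$ is conjugate to $g$, and inverting $g$ replaces $p$ by its reciprocal polynomial without changing $q_p$ or $V[p]$.

For a character $\theta$ of $F_n^\times$ and $g\in G_n$, let $s_\theta(g)$ be the sum of $\theta(\lambda)$ over the distinct eigenvalues $\lambda$ of $g$ that lie in $F_n$. It depends only on the characteristic polynomial of $g$. We can now state the two results that we quote.

\begin{theorem}\label{thm:quoted}
Let $g\in G_n$.
\begin{enumerate}
\item \textup{(Green \cite{Gre}; see also \cite{Gel}.)} If $\theta$ is a regular character of $F_n^\times$, then
$\chi_{\pi_\theta}(g)=(-1)^{n-1}s_\theta(g)\,e(g)$.
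\item \textup{(\cite[Theorem 6.5.9]{Car}.)} $\chi_{\St_n}(g)=(-1)^n\mu(g)$.
\end{enumerate}
\end{theorem}

Part (2) is the usual formula for the Steinberg character, since the centralizer of a semisimple element with module $\bigoplus_pS_p^{a_p}$ is $\prod_p\GL(a_p,S_p)$. The next lemma is also standard; compare \cite[Lemma 1]{Pra}.

\begin{lemma}\label{lem:torus}
For any character $\theta$ of $F_n^\times$, the character of $\Ind_{F_n^\times}^{G_n}\theta$ at $g$ equals $-s_\theta(g)\,\mu(g)\,e(g)$.
\end{lemma}

\begin{proof}
The value is $|C(g)|\,(q^n-1)^{-1}\sum\theta(\lambda)$, where $C(g)$ is the centralizer of $g$ and $\lambda$ runs over the elements of $F_n^\times$ conjugate to $g$. Unless $(F^n,g)\simeq S_p^a$ for some $p$ and $a$, this sum is empty and $\mu(g)e(g)=0$. If $(F^n,g)\simeq S_p^a$, then $\lambda$ runs over the roots of $p$, and
\[
\frac{|C(g)|}{q^n-1}=\frac{|\GL(a,S_p)|}{q_p^a-1}=q_p^{\binom a2}\prod_{j=1}^{a-1}(q_p^{\,j}-1)=-\mu(g)e(g).\qedhere
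\]
\end{proof}

\subsection{Characters of $N$}
Let $1\le k<n$, and write $F^n=V_1\oplus V_2$ with $V_1=F^k$ and $V_2=F^{n-k}$. Each element of $P_{k,n}=MN$ is uniquely of the form
\[
m\,u(X)=\begin{pmatrix}g_1&g_1X\\0&g_2\end{pmatrix},\qquad m=\diag(g_1,g_2),\quad u(X)=\begin{pmatrix}I&X\\0&I\end{pmatrix},
\]
with $X\in\Hom_F(V_2,V_1)$. The characters of $N$ are
\[
\psi_A(u(X))=\psi_A(X)=\psi_0(\tr AX),\qquad A\in\Hom_F(V_1,V_2).
\]
(Our $A$ is the transpose of the matrix called $A$ in \cite{BKK}.) The element $m$ sends $\psi_A$ to $\psi_{g_2Ag_1^{-1}}$. So $m$ fixes $\psi_A$ if and only if $Ag_1=g_2A$, that is, if and only if $A$ is a homomorphism from the module $(V_1,g_1)$ to the module $(V_2,g_2)$. The $M$-orbits are classified by rank. Put $A_r=\smat{I_r&0\\0&0}$ and $\psi_r=\psi_{A_r}$. The condition $A_rg_1=g_2A_r$ is exactly \eqref{eq:Mr}.

For any parabolic subgroup, $|N|^{-1}\sum_{u\in N}\overline{\psi(u)}\,\pi(u)$ is the projection onto $\pi_{N,\psi}$. Hence
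\begin{equation}\label{eq:jacquet}
\chi_{\pi_{N,\psi}}(m)=\frac1{|N|}\sum_{u\in N}\chi_\pi(mu)\,\overline{\psi(u)}\qquad(m\in M_\psi).
\end{equation}

\section{Some combinatorial results}\label{sec:comb}

In this section all sums run over submodules. For a submodule $W$ of a module $V$, put
\[
D(W,V)=\sum_{U\subseteq V,\;U\cap W=0}\mu(U).
\]
In particular $D(V,V)=1$.

\begin{lemma}\label{lem:complement}
If $B$ is a submodule of $U$, then $\mu(U)=\mu(B)\sum_{C:\,U=B\oplus C}\mu(C)$.
\end{lemma}

\begin{proof}
If $U$ is not semisimple, it is not the direct sum of two semisimple modules, so both sides vanish. Otherwise write $B\simeq\bigoplus S_p^{b_p}$ and $U/B\simeq\bigoplus S_p^{c_p}$. Then $B$ has $|\Hom_{F[T]}(U/B,B)|=\prod q_p^{b_pc_p}$ complements, each isomorphic to $U/B$. The lemma now follows from $\binom{b+c}2=\binom b2+\binom c2+bc$.
\end{proof}

\begin{lemma}\label{lem:fibre}
For submodules $B\subseteq W\subseteq V$,
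\begin{equation}\label{eq:fibre}
\sum_{U\subseteq V,\;U\cap W=B}\mu(U)=\mu(B)\,D(W,V).
\end{equation}
Consequently, for submodules $W_0\subseteq W\subseteq V$,
\begin{equation}\label{eq:chain}
D(W_0,V)=D(W_0,W)\,D(W,V).
\end{equation}
\end{lemma}

\begin{proof}
Expand each $\mu(U)$ by Lemma~\ref{lem:complement}. Since $(B+C)\cap W=B+(C\cap W)$, the map $C\mapsto(B\oplus C,C)$ is a bijection from the submodules $C$ with $C\cap W=0$ to the pairs $(U,C)$ with $U\cap W=B$ and $U=B\oplus C$. This proves \eqref{eq:fibre}. Summing \eqref{eq:fibre} over all $B\subseteq W$ with $B\cap W_0=0$ gives \eqref{eq:chain}.
\end{proof}

\begin{proposition}\label{prop:factor}
Let $V$ be a non-zero module. Then $D(0,V)=0$, and
\[
e(V)=e(W)\,D(W,V)\qquad\text{for every submodule }W\neq0 .
\]
\end{proposition}

\begin{proof}
If $L\subseteq V$ is simple, then $D(0,L)=1-1=0$, so $D(0,V)=0$ by \eqref{eq:chain}.

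For the second assertion, \eqref{eq:chain} and a composition series of $V/W$ reduce us to the case where $V/W$ is simple. A non-zero submodule meeting $W$ trivially is then a simple complement of $W$. Hence
\[
D(W,V)=1-c,
\]
where $c$ is the number of complements of $W$ in $V$. If $W$ is not primary, then neither is $V$, and $e(V)=e(W)=0$. So let $W$ be $p$-primary.

If $V/W\not\simeq S_p$, then $e(V)=0$. The only complement of $W$ is the other primary component of $V$, so $1-c=0$ as well.

If $V/W\simeq S_p$, then $V$ is $p$-primary, and the complements of $W$ are the $S_p$-lines in $V[p]$ that do not lie in $W[p]$. As $V[p]/W[p]$ embeds in $V/W$, there are two possibilities. Either $t(V)=t(W)$ and $c=0$, or $t(V)=t(W)+1$ and $c=q_p^{t(W)}$. In both cases $e(V)=e(W)(1-c)$ by the definition of $e$.
\end{proof}

\section{The character of $\Pi_{k,n}$}\label{sec:Pi}

For $1\le k\le n$ and $g\in P_{k,n}$, put $D_{k,n}(g)=D(F^k,F^n)$, where $F^n$ is a module through $g$.

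\subsection{Fourier expansion along $N$}

\begin{proposition}\label{prop:fourier}
Let $1\le k<n$ and $m=\diag(g_1,g_2)\in M$, and regard $V_i$ as a module through $g_i$. For every $X\in\Hom_F(V_2,V_1)$,
\begin{equation}\label{eq:fourier}
D_{k,n}(m\,u(X))=\sum_{A:\;Ag_1=g_2A}\mu(\im A)\,D(\im A,V_2)\,\psi_A(X).
\end{equation}
\end{proposition}

\begin{proof}
The subspaces $U$ of $F^n$ with $U\cap V_1=0$ are the graphs $\{(fy,y):y\in Y\}$, where $Y$ is a subspace of $V_2$ and $f\in H_Y:=\Hom_F(Y,V_1)$. The element $m\,u(X)$ sends $(fy,y)$ to $(g_1fy+g_1Xy,\;g_2y)$. So it stabilizes the graph if and only if $Y$ is a submodule of $V_2$ and
\begin{equation}\label{eq:linear}
X|_Y=g_1^{-1}fg_2-f .
\end{equation}
In that case $U\simeq Y$ as modules.

Fix a submodule $Y$. By orthogonality of characters, the number of solutions $f$ of \eqref{eq:linear} is
\[
\sum_{A\in\Hom_F(V_1,Y)}\psi_A(X)\cdot\frac1{|H_Y|}\sum_{f\in H_Y}\psi_0\bigl(\tr\,(A-g_2Ag_1^{-1})f\bigr).
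\]
The inner average is $1$ if $Ag_1=g_2A$, and $0$ otherwise. Multiplying by $\mu(Y)$ and summing over the submodules $Y$ of $V_2$, we get
\[
D_{k,n}(m\,u(X))=\sum_{A:\;Ag_1=g_2A}\psi_A(X)\sum_{\im A\subseteq Y\subseteq V_2}\mu(Y).
\]
The last sum is given by \eqref{eq:fibre} with $B=W=\im A$.
\end{proof}

\subsection{Solution of the recursion}

\begin{definition}[{\cite[Definition 4.4]{BKK}}]\label{def:Pi}
Let $\Pi_{n,n}$ be the trivial representation of $G_n$. For $1\le k<n$, put
\[
\Pi_{k,n}=\bigoplus_{r=1}^{\min\{k,n-k\}}\Ind_{M_rN}^{P_{k,n}}\bigl(\psi_r\otimes\St_r\otimes\,\Pi_{r,n-k}\bigr).
\]
Here, in the notation of \eqref{eq:Mr}, an element $m\,u(X)\in M_rN$ acts by $\psi_r(X)\,\St_r(h)\otimes\Pi_{r,n-k}(g_2)$.
\end{definition}

\begin{theorem}\label{thm:Pi}
For $1\le k\le n$, the character of $\Pi_{k,n}$ is $(-1)^{n-k}D_{k,n}$. In particular, $\dim\Pi_{k,n}=\prod_{i=k}^{n-1}(q^i-1)$.
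\end{theorem}

\begin{proof}
We use induction on $n$. If $k=n$, both functions are identically $1$, so let $k<n$. Write $\sigma_r=\St_r\otimes\,\Pi_{r,n-k}$. The character of the $r$-th summand of $\Pi_{k,n}$ at $m\,u(X)$ is
\[
\sum_{x\in M/M_r,\;\,x^{-1}mx\in M_r}\psi_r(x_1^{-1}Xx_2)\,\chi_{\sigma_r}(x^{-1}mx),\qquad x=\diag(x_1,x_2).
\]
The assignment $x\mapsto A=x_2A_rx_1^{-1}$ is a bijection from $M/M_r$ to the set of maps $V_1\to V_2$ of rank $r$. Under it, $\psi_r(x_1^{-1}Xx_2)=\psi_A(X)$, and the condition $x^{-1}mx\in M_r$ becomes $Ag_1=g_2A$. Moreover, $x_2$ is an isomorphism from $(F^{n-k},x_2^{-1}g_2x_2)$ to $(V_2,g_2)$ that carries $F^r$ onto $\im A$. By Theorem~\ref{thm:quoted}(2) and the induction hypothesis,
\[
\chi_{\sigma_r}(x^{-1}mx)=(-1)^r\mu(\im A)\cdot(-1)^{n-k-r}D(\im A,V_2).
\]
So the $r$-th summand contributes $(-1)^{n-k}$ times the terms of \eqref{eq:fourier} in which $A$ has rank $r$. The only other term of \eqref{eq:fourier} is the one with $A=0$, and it vanishes because $D(0,V_2)=0$. This proves the character formula.

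Finally, Proposition~\ref{prop:factor} gives $D_{k,n}(I_n)=e(I_n)/e(I_k)=\prod_{i=k}^{n-1}(1-q^i)$, which yields the dimension.
\end{proof}

\section{Structure of $\pi_{N,\psi}$}

\subsection{Proof of the Main Theorem}\label{sec:main}
Let $m=\diag(g_1,g_2)\in M_r$, with $h$ as in \eqref{eq:Mr}. We compare the characters of the two sides at $m$.

The elements $m\,u(X)$ all have the same characteristic polynomial as $m$. So Green's formula and Proposition~\ref{prop:factor} give
\[
\chi_\pi(m\,u(X))=(-1)^{n-1}s_\theta(m)\,e(g_1)\,D_{k,n}(m\,u(X)).
\]
By \eqref{eq:jacquet}, we need the coefficient of $\psi_{A_r}(X)$ in this function of $X$. The module $\im A_r$ is $(F^r,h)$, so Proposition~\ref{prop:fourier} gives
\begin{equation}\label{eq:left}
\chi_{\pi_{N,\psi}}(m)=(-1)^{n-1}s_\theta(m)\,e(g_1)\,\mu(h)\,D_{r,n-k}(g_2).
\end{equation}

Next, $g_1^{-\top}$ lies in $P_{r,k}$ and has upper left block $h^{-\top}$. By Proposition~\ref{prop:factor} and \eqref{eq:dual},
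\begin{equation}\label{eq:g1}
e(g_1)=e(h)\,D_{r,k}(g_1^{-\top}).
\end{equation}
By Theorem~\ref{thm:Pi} and Lemma~\ref{lem:torus}, the character of $\Pi^*_{r,k}\otimes\Pi_{r,n-k}\otimes\Ind_{F_r^\times}^{G_r}\theta_r$ at $m$ is
\[
(-1)^{k-r}D_{r,k}(g_1^{-\top})\cdot(-1)^{n-k-r}D_{r,n-k}(g_2)\cdot\bigl(-s_{\theta_r}(h)\,\mu(h)\,e(h)\bigr).
\]
In view of \eqref{eq:g1}, this equals
\begin{equation}\label{eq:right}
(-1)^{n-1}s_{\theta_r}(h)\,e(g_1)\,\mu(h)\,D_{r,n-k}(g_2).
\end{equation}

It remains to show that $s_\theta(m)=s_{\theta_r}(h)$ whenever $e(g_1)D_{r,n-k}(g_2)\neq0$. In that case $(V_1,g_1)$ is $p$-primary for some $p$, and so is its quotient $(F^r,h)$. Then $e(g_2)=e(h)D_{r,n-k}(g_2)\ne0$, so $(V_2,g_2)$ is primary. It contains $(F^r,h)$, so it too is $p$-primary. Thus $\deg p$ divides $r$, $k$ and $n-k$, and the roots of $p$ lie in $F_d$. Both $s_\theta(m)$ and $s_{\theta_r}(h)$ are therefore equal to $\sum_{p(\lambda)=0}\theta(\lambda)$. Hence \eqref{eq:left} and \eqref{eq:right} agree, and the two representations are isomorphic.

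The dimension formula follows from Theorem~\ref{thm:Pi} and
$[G_r:F_r^\times]=q^{\binom r2}\prod_{i=1}^{r-1}(q^i-1)$. \qed

\subsection{Arbitrary parabolic subgroups}\label{sec:general}
The introduction of \cite{BKK} mentions the version of the Problem for an arbitrary parabolic subgroup. It is solved by applying Proposition~\ref{prop:fourier} one block at a time.

Write $F^n=V_1\oplus\dots\oplus V_\ell$ with $\ell\ge2$ and $n_i=\dim V_i\ge1$. Let $P=MN$ be the corresponding group of block upper triangular matrices. The commutator subgroup of $N$ is defined by the vanishing of the blocks $u_{i,i+1}$. So every character of $N$ has the form
\[
\psi(u)=\psi_0\Bigl(\sum_{i=1}^{\ell-1}\tr A_iu_{i,i+1}\Bigr),\qquad A_i\in\Hom_F(V_i,V_{i+1}).
\]
(In this subsection the $A_i$ are arbitrary maps, not the standard matrices of \S\ref{sec:prelim}.) The group $M_\psi$ consists of the $m=\diag(g_1,\dots,g_\ell)$ with $A_ig_i=g_{i+1}A_i$ for all $i$. Put $B_i=\im A_i$ and $r_i=\dim B_i$.

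Suppose that all the $r_i$ are positive. We let $M_\psi$ act on the following representations:
\begin{itemize}
\item on $\Pi_{r_i,n_{i+1}}$ through $g_{i+1}$, in a basis of $V_{i+1}$ that begins with a basis of $B_i$;
\item on $\Pi^*_{r_1,n_1}$ through $g_1$, in a basis of $V_1$ that ends with a basis of $\ker A_1$;
\item on $\St_{r_i}$ through $g_{i+1}|_{B_i}$, and on $\Ind_{F_{r_1}^\times}^{G_{r_1}}\theta'$ through $g_2|_{B_1}$.
\end{itemize}
The isomorphism classes so obtained do not depend on the bases.

\begin{theorem}\label{thm:general}
Let $\pi=\pi_\theta$ be a cuspidal representation of $G_n$. If some $r_i$ is zero, then $\pi_{N,\psi}=0$. Otherwise put $d=\gcd(r_1,n_1,\dots,n_\ell)$, and let $\theta'$ be any character of $F_{r_1}^\times$ that agrees with $\theta$ on $F_d^\times$. Then
\[
\pi_{N,\psi}\simeq\Pi^*_{r_1,n_1}\otimes\bigotimes_{i=1}^{\ell-1}\Pi_{r_i,n_{i+1}}\otimes\bigotimes_{i=2}^{\ell-1}\St_{r_i}\otimes\Ind_{F_{r_1}^\times}^{G_{r_1}}\theta' .
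\]
\end{theorem}

\begin{proof}
Fix $m\in M_\psi$, and regard $V_i$ as a module through $g_i$. We first show, by induction on $\ell\geq1$, that
\begin{equation}\label{eq:iterate}
\frac1{|N|}\sum_{u\in N}D_{n_1,n}(mu)\,\overline{\psi(u)}=\prod_{i=1}^{\ell-1}\mu(B_i)\,D(B_i,V_{i+1}).
\end{equation}
For $\ell=1$ both sides are $1$. For $\ell\ge2$, put $V'=V_2\oplus\dots\oplus V_\ell$, and let $m'$, $N'$, $\psi'$ be the corresponding objects for $V'$. Each $u\in N$ is uniquely $\diag(I,u')\,u(X)$ with $u'\in N'$ and $X\in\Hom_F(V',V_1)$, and then $\psi(u)=\psi'(u')\psi_{A_1}(X)$. Since $u'$ is the identity on $V_2$, the map $A_1$ is a homomorphism from $V_1$ to the module $(V',m'u')$, which contains $V_2$ as a submodule. By Proposition~\ref{prop:fourier} and \eqref{eq:chain}, the average of $D_{n_1,n}(mu)\overline{\psi_{A_1}(X)}$ over $X$ is
\[
\mu(B_1)\,D(B_1,V')=\mu(B_1)\,D(B_1,V_2)\,D_{n_2,n-n_1}(m'u').
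\]
Averaging this against $\overline{\psi'(u')}$ and using the induction hypothesis proves \eqref{eq:iterate}.

As in \S\ref{sec:main}, it follows that
\begin{equation}\label{eq:general}
\chi_{\pi_{N,\psi}}(m)=(-1)^{n-1}s_\theta(m)\,e(g_1)\prod_{i=1}^{\ell-1}\mu(B_i)\,D(B_i,V_{i+1}).
\end{equation}
This vanishes if some $B_i$ is zero, so assume that none is. Apply Theorems~\ref{thm:quoted}(2) and~\ref{thm:Pi}, Lemma~\ref{lem:torus}, and \eqref{eq:g1} with $h$ the action on $V_1/\ker A_1\simeq B_1$. They show that the character of the tensor product is the right side of \eqref{eq:general} with $s_\theta(m)$ replaced by $s_{\theta'}(g_2|_{B_1})$.

Suppose that $e(g_1)\prod_iD(B_i,V_{i+1})\neq0$. Then $V_1$ is $p$-primary for some $p$. Whenever $V_i$ is $p$-primary, so is its quotient $B_i$, and then so is $V_{i+1}$ by Proposition~\ref{prop:factor}. Hence all the $V_i$ and $B_i$ are $p$-primary. So $\deg p$ divides $d$, and $s_\theta(m)=s_{\theta'}(g_2|_{B_1})$.
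\end{proof}

If all the $n_i$ and $r_i$ are equal to $a$, the factors $\Pi$ and $\Pi^*$ are trivial, and Theorem~\ref{thm:general} reads
\[
\pi_{N,\psi}\simeq\St_a^{\otimes(\ell-2)}\otimes\Ind_{F_a^\times}^{G_a}\theta|_{F_a^\times}.
\]
This is the theorem of Gorodetsky and Hazan \cite{GH}, in the form recorded in \cite[\S2.3]{BKK}. For $\ell=2$ it is Prasad's theorem.

\end{document}
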